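\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathrm{Re\,}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}

\title{Approximations of singular vertex couplings\\ with a minimal number of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider norm-resolvent approximations of a vertex coupling of $n$ halflines by shrinking graphs with $\delta$ couplings, and ask how many connecting links such a graph must have. The known general constructions use a link for each pair of halflines. We show that $m\ge n-1$ links yield a family of time-reversal invariant couplings with exactly $\min\{3m,n(n+1)/2\}$ parameters, the only exception being $n=6$, $m=7$. The least number of links which yields all such couplings is $\lceil n(n+1)/6\rceil$ if $n$ is odd or $n\equiv4\pmod 6$. For the other $n$ it exceeds this value by at most one, and for $n=6$ by exactly one. With magnetic fields, the least number of links which yields all self-adjoint couplings lies between $n^2/4$ and $n^2/4+2n$.
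\end{abstract}

\section{Introduction}

A quantum graph model is not complete until one says how the wave functions are matched at the vertices \cite{BK13}. At a vertex of degree $n$ self-adjointness leaves $n^2$ real parameters free, and
$$
N_n:=\tfrac12\,n(n+1)
$$
of them remain if time-reversal invariance is required. The $\delta$ coupling has an evident meaning as a sharply localized potential. The couplings with discontinuous wave functions, called singular, are usually explained as limits of small structures built from $\delta$ couplings.

The first such explanation, for the $\delta'$ interaction on the line, was proposed by Cheon and Shigehara \cite{CS98}; norm-resolvent convergence was established in \cite{ENZ01}. Exner and Turek \cite{ET07} applied the idea to a star graph without any symmetry. Their main theorem gives a norm-resolvent approximation of a $2n$-parameter family of couplings. They also argued formally that generic time-reversal invariant couplings are reached if each pair of halflines is connected by an extra edge. Cheon, Exner and Turek \cite{CET10} then approximated every self-adjoint coupling, by disconnecting the halflines and joining their endpoints pairwise by links carrying $\delta$ interactions and vector potentials. Exner and Post \cite{EP13} transferred this result to thin manifolds. Friedlander's realization of symmetric matrices as Dirichlet-to-Neumann maps \cite{Fr17} uses pairwise connections too. For scaled potentials on a star, and for graphs with shrinking edges in general, see \cite{EM13, BLS19}.

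These results describe two extremes, the star and the complete graph. Our aim is to find what lies between them, and how much of the complete graph is really needed. We measure an approximating graph by its number of \emph{links}. This is the number of wires one has to add to $n$ disconnected halflines, each wire being attached at two points of what has been built so far. For a connected graph with $g$ independent cycles it equals $g+n-1$. The star has $n-1$ links, and the graph of \cite{CET10} has in general $\binom n2$.

Our main result, Theorem~\ref{main}, says that every link is worth precisely three parameters. The couplings approximable with $m\ge n-1$ links and no magnetic field form a set of dimension
$$
\min\{3m,\,N_n\},
$$
except that for $n=6$, $m=7$ the dimension is $20$. Full dimension does not yet mean that all couplings are reached, but we prove that
$$
\left\lceil \tfrac16\,n(n+1)\right\rceil
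$$
links are necessary and sufficient for \emph{all} time-reversal invariant couplings whenever $n$ is odd or $n\equiv4\pmod6$. This is asymptotically one third of $\binom n2$. A single graph, with vertices of degree at most three, serves for all the couplings. The lower bound holds even if arbitrary potentials are allowed on the shrinking edges. For the other even $n$ one more link always suffices. It is needed for $n=6$; for $n\ge8$ with $n\equiv0,2\pmod 6$ we do not know whether it is needed. For general self-adjoint couplings and magnetic graphs we show that the minimal number of links is $n^2/4+\OO(n)$, asymptotically one half of that in \cite{CET10}. We do not determine the linear term.

The main work is in the constructions. We take a coupling apart by removing one link at a time, in such a way that none of the three parameters of a link is wasted. Removal of boundary edges is a classical tool for electrical networks \cite{CIM98}, and a symplectic form of it can be found in \cite{Je16}. Our elementary transformations are real analogues of controlled-$Z$ gates combined with free one-qubit operations, whose number is studied over the two-element field in \cite{KMY24}. A related factorization of symplectic matrices into general two-mode gates is given in \cite{Zh26}. In the analytic step we use the edge with a central $\delta$ interaction from \cite{ET07, CET10}.

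The paper is arranged as follows. Section~2 fixes the setting. In Section~3 we bound the number of attainable parameters and construct graphs which attain the bound; that part is purely algebraic. Section~4 establishes norm-resolvent convergence and the main theorem. Magnetic graphs are treated in Section~5.

\section{Preliminaries}

\subsection{Vertex couplings}

Consider the operator $\psi_j\mapsto-\psi_j''$ on $n\ge2$ halflines. Its self-adjoint realizations are given by the conditions $A\Psi(0)+B\Psi'(0)=0$, where $\mathrm{rank}(A,B)=n$ and $AB^*$ is Hermitian \cite{KS99}. We identify a coupling with the subspace $L\subset\C^{2n}$ of admissible pairs $(\Psi(0),\Psi'(0))$ and write $H_L$ for the operator. The couplings form a compact manifold $\LL_n^\C$ of real dimension $n^2$. Those of the form
$$
L_\Lambda:\quad \Psi'(0)=\Lambda\Psi(0),\qquad \Lambda=\Lambda^*,
$$
are an open dense subset. The $\delta$ coupling of strength $\alpha$ requires that $\psi$ is continuous at the vertex and that the sum of its outgoing derivatives is $\alpha$ times its value.

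Let $z=-\kappa^2$, $\Re\kappa>0$, belong to the resolvent set of $H_L$. By Krein's formula, the kernel of $(H_L-z)^{-1}$ is the kernel for $n$ Dirichlet halflines plus
\begin{equation}\label{krein}
\lambda_{jl}\,\e^{-\kappa x}\e^{-\kappa y},\qquad \lambda=-(A-\kappa B)^{-1}B,
\end{equation}
cf.\ \cite[Sec.~4]{ET07}. For $L_\Lambda$ we have $\lambda=(\Lambda+\kappa)^{-1}$. Conversely, $L=\{(\lambda f,f-\kappa\lambda f):f\in\C^n\}$. Hence convergence of the subspaces $L$ is equivalent to norm-resolvent convergence of the operators $H_L$.

\subsection{Time-reversal invariant couplings}

These are the couplings for which $A,B$ can be chosen real. We call the indices $j=1,\dots,n$ \emph{sites}, regard $(\psi_j(0),\psi_j'(0))$ as an element of $V_j=\R^2$, and put
$$
V=\bigoplus_{j=1}^nV_j,\qquad \omega_j(x,y)=\det(x_j,y_j),\qquad \omega=\sum_{j=1}^n\omega_j .
$$
The couplings in question are the Lagrangian subspaces of $(V,\omega)$. They form an irreducible real algebraic manifold $\LL_n$ of dimension $N_n$, in which the $L_\Lambda$ with real $\Lambda$ are open and dense.

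For a set $S$ of sites put $V_S=\bigoplus_{j\in S}V_j$ and $L_S=L\cap V_S$. The projection of $L$ to $V_{S^c}$ has kernel $L_S$, and its image is the $\omega$-orthogonal complement of $L_{S^c}$ in $V_{S^c}$. Therefore
\begin{equation}\label{dual}
\dim L_S=2|S|-n+\dim L_{S^c}.
\end{equation}
We call $L$ \emph{decomposable} if $L=L_S\oplus L_{S^c}$ with $S$ and $S^c$ nonempty. The decomposable couplings form a set of dimension $N_{n-1}+1$. Here and below, the number of parameters of a family means its dimension as a semialgebraic set. Dimension is not increased by semialgebraic maps or by taking closures \cite[Sec.~2.8]{BCR98}.

By a \emph{frame} we mean a tuple of linearly independent and mutually $\omega$-orthogonal vectors. We shall use two facts about frames.
\begin{itemize}
\item[(F1)] The connected Lie group $\Sp(V_S)$ acts transitively on the frames of a given length in $V_S$ (Witt's theorem), so its orbit maps are open. Consequently, if $L$ contains such a frame, every nearby frame in $V_S$ lies in some $gL$ with $g\in\Sp(V_S)$ close to the identity.
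\item[(F2)] Let $f_1,f_2,f_3$ be alternating forms on $\R^3$, two of which are linearly independent. Then there is a frame of three vectors in $V_{\{1,2,3,4\}}$ on which $\omega_j=f_j$ for $j=1,2,3$. Indeed, put $f_4=-f_1-f_2-f_3$ and write each $f_j$ as the pullback of the determinant under a linear map $\R^3\to V_j$. The resulting map $\R^3\to V_{\{1,2,3,4\}}$ is injective, because independent forms have different radicals.
\end{itemize}

\subsection{Approximating graphs}

A \emph{junction} $G$ is a finite connected simple graph with $n$ distinguished vertices, the \emph{terminals}, to each of which a halfline is attached. We denote the sets of terminals, of the remaining \emph{inner} vertices, and of the finite edges by $\TT$, $\II$ and $\EE$. The number of links is
$$
m(G):=|\EE|-|\II| .
$$
It is not changed by subdividing an edge, and it exceeds the number of independent cycles by $n-1$.

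A \emph{realization} of $G$ is a Schr\"odinger operator obtained by assigning a $\delta$ coupling to each vertex, and a length and a real potential to each finite edge. The potential may be any sum of an integrable function and finitely many $\delta$ interactions. In a \emph{magnetic realization} the finite edges may also carry vector potentials. The halflines remain free. As in \cite{CET10}, a sequence $H_k$ of realizations \emph{approximates} $L$ if the total length of the finite edges tends to zero and
$$
\big\|(H_k-z)^{-1}-(H_L-z)^{-1}\oplus0\big\|\to0,\qquad z\in\C\setminus\R,
$$
where the zero operator acts on the finite edges. The known general result can be stated as follows.

\begin{theorem}[\cite{CET10}]\label{cet}
Every coupling is approximated by magnetic realizations of a graph in which each pair of terminals is joined by at most one link. For time-reversal invariant couplings the vector potentials can be omitted.
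\end{theorem}

\section{Approximations with few links}

To a junction $G$ we associate the real symmetric matrices $M$, indexed by its vertices, such that $M_{uv}=0$ for distinct non-adjacent $u,v$ and the block $M_{\II\II}$ is invertible. The Schur complement $\Lambda(M)=M_{\TT\TT}-M_{\TT\II}M_{\II\II}^{-1}M_{\II\TT}$ defines the coupling
\begin{equation}\label{schur}
L_{\Lambda(M)}=\big\{\big(\varphi|_\TT,(M\varphi)|_\TT\big):\ (M\varphi)|_\II=0\big\}.
\end{equation}
Let $W(G)\subset\LL_n$ be the closure of the set of these couplings. We shall see in Section~4 that $W(G)$ is exactly the set of couplings approximable on $G$. In this section we determine how large it can be.

\subsection{The class of attainable couplings}

\begin{proposition}\label{upper}
Let $\cA(n,m)$ be the union of the sets $W(G)$ with $m(G)\le m$. It is a closed semialgebraic set of dimension at most $3m$. Moreover, $\dim\cA(6,7)\le20$.
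\end{proposition}

\begin{proof}
In the definition of $W(G)$ it suffices to use generic $M$. An inner vertex of degree one or two can then be eliminated by a Schur complement. The result is a matrix associated with a junction having fewer vertices and no more links. We may therefore assume that all inner vertices have degree at least three. Then $2|\EE|\ge3|\II|+n$, that is,
\begin{equation}\label{count}
|\EE|+n\le3m(G).
\end{equation}
There are finitely many such junctions with $m(G)\le m$, so $\cA(n,m)$ is closed and semialgebraic. Multiplying the row and the column of an inner vertex by the same nonzero number does not change $\Lambda(M)$. Thus we can make the inner diagonal entries equal to $\pm1$, which leaves $|\EE|+n\le3m$ parameters.

Suppose now that $n=6$, $m(G)\le7$ and $\dim W(G)=21$. Then $m(G)=7$ and \eqref{count} is an equality. So the terminals have degree one, the inner vertices have degree three, and there are two independent cycles.

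If $k$ edges separate a set $S$ of terminals from the others, the $S\times S^c$ block of $\Lambda(M)$ has rank at most $k$. Indeed, for generic $M$ a solution $\varphi$ of $(M\varphi)|_\II=0$ which vanishes on $S$ is determined, on the side of $S$, by its values at the opposite endpoints of the $k$ edges. As $W(G)$ has full dimension, no two terminals can be cut off by one edge, and no three by two edges.

Delete vertices of degree one as long as there are any. What remains has two vertices $u,v$ of degree three and three chains of vertices of degree two. Each vertex of degree two carried a tree. This tree is a single terminal, since otherwise it would contain two terminals with a common neighbour. No chain carries three terminals, so each carries two. No chain is a loop, since its two terminals would be cut off by one edge. Hence the chains are $u\,a_1a_2\,v$, $u\,a_3a_4\,v$ and $u\,a_5a_6\,v$, with the $j$-th terminal attached to $a_j$.

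Let all edge entries of $M$ be nonzero. If a solution $\varphi$ has zero boundary data at the terminals $5$ and $6$, then it vanishes at $a_5,a_6$, and hence at $u,v$. For two such solutions $\varphi,\chi$, the symmetry of $M$ shows that the sum of $\varphi\,M\chi-\chi\,M\varphi$ over the vertices $1,2,a_1,a_2$ is zero. This means that $\omega_1+\omega_2$ vanishes on $L_{\{1,2,3,4\}}$. On the other hand, the couplings for which $L_{\{1,2,3,4\}}$ is two-dimensional and $\omega_1+\omega_2\ne0$ on it form a Zariski open set. This set is nonempty: connect the halflines freely in the pairs $\{1,3\}$, $\{2,5\}$, $\{4,6\}$. Hence $\dim W(G)\le20$, a contradiction.
\end{proof}

\subsection{A ladder arrangement}

Let $\sigma=(\sigma_1,\dots,\sigma_m)$ be a sequence of pairs of sites. The \emph{ladder} $G_\sigma$ is built as follows.
\begin{itemize}
\item For each site $j$ take a path, the $j$-th \emph{rail}. It has an initial vertex, then one vertex for each $k$ with $j\in\sigma_k$ in increasing order, and finally the $j$-th terminal.
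\item For each $k$ join the two vertices belonging to $\sigma_k$ by an edge, a \emph{rung}.
\end{itemize}
All degrees are at most three. If $G_\sigma$ is connected, it is a junction with $m$ links.

A \emph{rung map} on a pair $\{i,j\}$ is a symplectic transformation of the form
$$
E_{u,w}\,x=x+\omega(u,x)\,w+\omega(w,x)\,u,\qquad u\in V_i,\ w\in V_j .
$$
It depends only on $u\otimes w$, hence on three parameters, and its inverse is $E_{-u,w}$. Let $\RR_\sigma$ be the closure of the set of subspaces
\begin{equation}\label{product}
E_m\cdots E_1(\ell_1\oplus\dots\oplus\ell_n),
\end{equation}
where $\ell_j\subset V_j$ are lines and $E_k$ is a rung map on $\sigma_k$.

\begin{lemma}\label{ladder}
If $\RR_\sigma$ contains an indecomposable coupling, then $G_\sigma$ is connected and $\RR_\sigma\subset W(G_\sigma)$.
\end{lemma}

\begin{proof}
If $G_\sigma$ is disconnected, all elements of $\RR_\sigma$ decompose along its components.

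A rung map is conjugate under $\SL_2(\R)^n$ to a map which adds $\tau\psi_j$ to $\psi_i'$ and $\tau\psi_i$ to $\psi_j'$, with $\tau\in\R$. Thus \eqref{product} is obtained by starting from $\psi'=0$ at the initial vertices, and applying a matrix $T=(t_{ab})\in\SL_2(\R)$ to $(\psi,\psi')$ along each rail edge and such a map at each rung. After a small perturbation $t_{12}\ne0$ on all rail edges. Define $M$ by the quadratic form
$$
\sum_{\text{rail edges }u\to v}\frac{t_{11}\varphi_u^2-2\varphi_u\varphi_v+t_{22}\varphi_v^2}{t_{12}}+\sum_{\text{rungs }uv}2\tau\varphi_u\varphi_v .
$$
On a rail edge $u\to v$ the values of $\psi'$ at the two ends are $(\varphi_v-t_{11}\varphi_u)/t_{12}$ and $(t_{22}\varphi_v-\varphi_u)/t_{12}$. Hence the equations $(M\varphi)|_\II=0$ are exactly the initial conditions and the rung relations, and $(M\varphi)|_\TT$ is the final value of $\Psi'$. So \eqref{product} equals the right-hand side of \eqref{schur}. Finally, replacing each $T$ by $T\left(\begin{smallmatrix}1&0\\ \varepsilon&1\end{smallmatrix}\right)$ adds $\varepsilon I$ to $M_{\II\II}$, which makes it invertible for small $\varepsilon\ne0$.
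\end{proof}

Define the \emph{cost} $c(X)$ of a set $X\subset\LL_n$ as the least length of a sequence $\sigma$ with $X\subset\RR_\sigma$. It is not affected by relabelling the sites, and it is subadditive for direct sums of couplings on disjoint sets of sites. Since $\RR_\sigma$ is closed, we have the following rule.
\begin{quote}
If every $L\in X$ can be brought into $Y$ by $r$ rung maps, alternating with arbitrarily small perturbations, and the sequence of pairs used does not depend on $L$, then $c(X)\le c(Y)+r$.
\end{quote}
Below we usually perturb a frame contained in $L$. It is understood that $L$ is perturbed along with it, according to (F1).

\subsection{Removing the rungs}

\begin{lemma}\label{moves}
Let $K$ be a subspace of $L\in\LL_n$, and let $i,j,l$ denote distinct sites.
\begin{itemize}
\item[(a)] Suppose that the projection of $K$ to $V_j$ has dimension at most one, and that $x_i=0$ implies $x_j=0$ for $x\in K$. Then a rung map on $\{i,j\}$ erases the $j$-th components of the vectors of $K$ and leaves their other components unchanged.
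\item[(b)] Suppose that $\dim K=3$ and that $\omega_i,\omega_j,\omega_l$ are linearly independent on $K$. Then two rung maps, on $\{i,j\}$ and $\{l,j\}$, erase the $j$-th components and change no others except the $i$-th.
\item[(c)] Suppose that $\dim K=2$ and that $\omega_k|_K=0$ for all $k$ in a set $S$ not containing $i,j$. Then, after an arbitrarily small perturbation of the $i$-th and $j$-th components, $|S|$ rung maps erase the components in $S$ and change no others.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $x_j=f(x)w$ for $x\in K$, with $0\ne w\in V_j$. The functional $f$ factors through $x\mapsto x_i$, so $f=-\omega(u,\cdot)$ on $K$ for some $u\in V_i$. Since $\omega(w,x)=0$ on $K$, the map $E_{u,w}$ does what is claimed.

(b) The projections of $K$ to $V_i,V_j,V_l$ are onto. Their kernels are the radicals of three independent alternating forms, and therefore span $K$. Choose a basis $x,y,z$ with $x_j=0$, $y_l=0$, $z_i=0$. As $x_i,y_i$ are independent, there is $u\in V_i$ with $\omega(u,x)=0$ and $\omega(u,y)=-1$. For $E=E_{u,y_j}$ both $Ex$ and $Ey$ have zero $j$-th component. The vectors of $EK$ with zero $l$-th component are the multiples of $Ey$. So (a) applies to $EK$ and the pair $\{l,j\}$.

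(c) Let $p,q$ be a basis of $K$. The determinant is an open map from $2\times2$ matrices to $\R$. We can therefore perturb the $i$-th and $j$-th components so that $\omega_i(p,q)\ne0$ while $\omega_i(p,q)+\omega_j(p,q)$ is unchanged. Then $x\mapsto x_i$ is injective on $K$, and (a) applies to each pair $\{i,k\}$, $k\in S$.
\end{proof}

Put $c_n=c(\LL_n)$. Let $X_{n,t}$ be the set of $L\in\LL_n$ with $L_{\{1,\dots,t\}}\ne0$, and let $c_{n,t}=c(X_{n,t})$. Then
\begin{equation}\label{simple}
c_{n,t}=c_n\ \ (2t>n),\qquad c_{n,t}\le c_{n,t-1}+1\ \ (t\ge2),\qquad c_{n,1}\le c_{n-1}.
\end{equation}
The first relation follows from \eqref{dual}. The second is Lemma~\ref{moves}(a) for a single vector, perturbed so that its first component is nonzero. The third holds because $L_{\{1\}}\ne0$ forces the first site to split off. Starting from $c_1=0$ we get
\begin{equation}\label{base}
c_2\le1,\qquad c_3\le2,\qquad c_{4,2}\le3 .
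\end{equation}

The basic step splits off three sites at once. It leaves about half of the sites untouched, and a structure prepared there survives for later use.

\begin{lemma}\label{round}
Let $F$ be a set of sites with $|F^c|\ge3$, and let $\QQ$ be a collection of $e$-dimensional subspaces of $V_F$, where $e\ge0$ and $2|F|=n+e-3$. Let $X_n(\QQ)$ be the set of $L\in\LL_n$ which contain a member of $\QQ$. Then
$$
c(X_n(\QQ))\le c(X_{n-3}(\QQ))+n-1-e ,
$$
where on the right three sites outside $F$ are omitted.
\end{lemma}

\begin{proof}
By \eqref{dual}, $L_{F^c}$ contains a three-dimensional subspace $K$. Suppose that $K\subset V_S$ with $S\subset F^c$ and $|S|\ge4$, and fix $i,j,l\in S$. The determinant of the three forms $\omega_i,\omega_j,\omega_l$ on $gK$ is an analytic function of $g\in\Sp(V_S)$. By (F1) and (F2) it does not vanish identically. Thus, after a small perturbation, Lemma~\ref{moves}(b) removes $j$ from $S$ by two rung maps. None of these operations affects $V_F$.

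After $|F^c|-3$ steps we have $|S|=3$, and $K$ is Lagrangian in $V_S$. As $L$ is $\omega$-orthogonal to $K$, we get $L=K\oplus L'$ with $L'\in X_{n-3}(\QQ)$. It remains to note that $2(|F^c|-3)+c_3\le2|F^c|-4=n-1-e$.
\end{proof}

The cases $e=0$ and $e=1$ give
\begin{equation}\label{rounds}
c_n\le c_{n-3}+n-1\ \ (n\ge5\text{ odd}),\qquad c_{2h,h-1}\le c_{2h-3}+2h-2\ \ (h\ge2).
\end{equation}
The second inequality and \eqref{simple} imply
\begin{equation}\label{even}
c_n\le c_{n-3}+n\qquad(n\ge4\text{ even}).
\end{equation}
Since $N_n-N_{n-3}=3(n-1)$, the odd step is optimal, whereas \eqref{even} loses a link. The next two lemmas prevent these losses from accumulating. Note that $N_n-N_{n-6}=3(2n-5)$.

\begin{lemma}\label{odd}
If $n\ge9$ is odd, then $c_n\le c_{n-6}+2n-5$.
\end{lemma}

\begin{proof}
Write $n=2h+3$ and $C=\{1,\dots,h+2\}$, so that $|C|\ge5$. Let $a,b$ be two sites outside $C$. By \eqref{dual} there is a nonzero $p\in L_C$, and $\dim L_{C\cup\{a,b\}}\ge5$. The three linear equations
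$$
\omega_1(p,q)=\omega_2(p,q)=\omega_3(p,q)=0
$$
thus have a solution $q\in L_{C\cup\{a,b\}}$ independent of $p$. Apply Lemma~\ref{moves}(c) to the span of $p,q$, with $S=\{1,2,3\}$ and $(i,j)=(4,5)$. After three rung maps this plane lies in $V_F$, where $F=\{4,\dots,h+2,a,b\}$ has $h+1$ elements, and $p$ is supported on the $h-1$ sites $4,\dots,h+2$. Lemma~\ref{round} with $e=2$ and then \eqref{rounds} give
\[
c_n\le3+(n-3)+c_{2h,h-1}\le n+(n-5)+c_{n-6}.\qedhere
\]
\end{proof}

For $h\ge5$ let $Y_h$ be the set of $L\in\LL_{2h-3}$ such that $L_{\{1,\dots,h\}}$ contains a plane on which $\omega_1,\omega_2,\omega_3$ vanish.

\begin{lemma}\label{carry}
If $h\ge5$, then
$$
c_{2h,h}\le c(Y_h)+2h-1,\qquad c(Y_h)\le c_{2h-6,h-3}+2h-4 .
$$
\end{lemma}

\begin{proof}
We begin with the second inequality. Apply Lemma~\ref{moves}(c) to the plane with $S=\{1,2\}$ and $(i,j)=(4,5)$. Then apply Lemma~\ref{round} with $F=\{3,\dots,h\}$ and $e=2$. The total cost is $2+(2h-6)$. As $\omega_3$ still vanishes on the plane, the plane contains a nonzero vector supported on the $h-3$ sites $4,\dots,h$.

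For the first inequality put $C=\{1,\dots,h\}$, $a=h+1$, $b=h+2$, and let $L\in X_{2h,h}$. Take a nonzero $x\in L_C$ and perturb it so that all its components in $C$ are nonzero. By \eqref{dual} there is $z\in L_{C\cup\{a\}}$ independent of $x$. Perturb it within $V_{C\cup\{a\}}$, keeping $\omega(x,z)=0$, so that
$$
z_a\ne0,\qquad \omega_1(x,z)\ne0,\qquad\omega_3(x,z)\ne0 .
$$
Since $\dim L_{C\cup\{a,b\}}\ge4$, the subspace $L$ contains a vector $y\notin\R x$ of the linear space
$$
U=\{y\in V_{C\cup\{a,b\}}:\ \omega(x,y)=\omega(z,y)=\omega_1(x,y)=\omega_2(x,y)=0\}.
$$
The vectors $x,z,y$ form a frame, because $\omega_1(x,z)\ne0$. Consider on $U$ the linear functionals
$$
y\mapsto\omega_a(z,y),\qquad D(y)=\omega_3(x,z)\,\omega_4(x,y)-\omega_4(x,z)\,\omega_3(x,y).
$$
Neither vanishes identically. To see this, take a vector $y^0$ supported on the sites $1,4,5,a$ with $\omega_4(x,y^0)=-\omega_5(x,y^0)=\omega_a(z,y^0)=1$, and choose $y^0_1\in\R x_1$ so that $\omega(z,y^0)=0$. Then $y^0\in U$ and $D(y^0)=\omega_3(x,z)$. We may thus perturb $y$ in $U$ so that both functionals are nonzero at $y$.

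Let $K$ be the span of $x,y,z$. Its projection to $V_b$ is spanned by $y_b$, and its vectors with zero $a$-th component are multiples of $x$. By Lemma~\ref{moves}(a), one rung map erases the site $b$. The forms $\omega_3,\omega_4,\omega_a$ are independent on $K$, since $\omega_a(x,\cdot)=0$, $\omega_a(z,y)\ne0$ and $D(y)\ne0$. By Lemma~\ref{moves}(b), two more rung maps erase the site $4$ and modify only the site $3$.

Now $K\subset V_F$ with $F=(C\setminus\{4\})\cup\{a\}$ and $|F|=h$, and $\omega_1,\omega_2,\omega_a$ vanish on the span of $x,y$. Lemma~\ref{round} with $e=3$ leads to $Y_h$, up to relabelling, at the further cost $2h-4$.
\end{proof}

For even $n$ the loss in \eqref{even} can also be avoided directly, at least on an open set.

\begin{lemma}\label{open}
If $n=2h\ge8$, then some nonempty open subset of $\LL_n$ has cost at most $c_{n-3}+n-1$.
\end{lemma}

\begin{proof}
Put $F=\{1,\dots,h\}$. When $k,l\in\{1,2,3\}$, expressions such as $k+1$ and $k+2$ are understood modulo three. By (F2) there is a frame $u^1,u^2,u^3$ in $V_F$ with
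\begin{equation}\label{pattern}
\omega_k(u^{l+1},u^{l+2})=1-\delta_{kl},\qquad k,l=1,2,3 .
\end{equation}
Complete it to a symplectic basis $u^k,v^k$, $k\le h$, of $V_F$, with $\omega(u^k,v^l)=\delta_{kl}$. Choose $e^k,f^k\in V_{h+k}$ with $\omega(e^k,f^k)=-1$. The vectors $u^k+e^k$ and $v^k+f^k$ span a coupling $L^0\in\LL_n$. Every $L$ near $L^0$ has a basis of the same form, with $u^k(L),v^k(L)\in V_F$ depending smoothly on $L$. For $s\in\R^3$ put
$$
x^k=u^k(L)+e^k+s_k\big(v^k(L)+f^k\big),\qquad k=1,2,3,
$$
and consider the equations
\begin{equation}\label{triple}
\omega_k(x^{k+1},x^{k+2})=0,\qquad k=1,2,3 .
\end{equation}
They hold for $L=L^0$, $s=0$.

The basis remains symplectic if we add $\rho(u^1+u^2+u^3)$ to each of $v^1,v^2,v^3$. By \eqref{pattern}, the Jacobi matrix of \eqref{triple} with respect to $s$ at $(L^0,0)$ then has zeros on the diagonal and entries $-\rho+\OO(1)$ off it. Fix $\rho$ so large that this matrix is invertible. By the implicit function theorem, \eqref{triple} has a small solution $s$ for every $L$ near $L^0$.

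Let $K$ be the span of the resulting $x^1,x^2,x^3$. For $k\le3$ the form $\omega_k$ is nonzero on $K$, by \eqref{pattern} and continuity. By \eqref{triple} its radical lies in the span of $x^{k+1},x^{k+2}$, and these two vectors vanish at the site $h+k$. Hence Lemma~\ref{moves}(a) applies to the pairs $\{k,h+k\}$, and three rung maps bring $K$ into $V_F$. Lemma~\ref{round} with $e=3$ bounds the total cost by $3+(n-4)+c_{n-3}$.
\end{proof}

\subsection{The resulting families}

\begin{proposition}\label{lower}
\textup{(i)} If $n$ is odd, $n=2$, or $n\equiv4\pmod6$, then $c_n\le\lceil N_n/3\rceil$. For the other $n$ we have $c_n\le N_n/3+1$.

\textup{(ii)} Let $n-1\le m\le N_n/3$. There is a sequence $\sigma$ of length $m$ such that $\RR_\sigma$ contains a set of indecomposable couplings of dimension at least $3m$, or at least $20$ if $(n,m)=(6,7)$.
\end{proposition}

\begin{proof}
(i) We have $N_n\equiv1\pmod3$ if $n\equiv1\pmod3$, and $3\mid N_n$ otherwise. By \eqref{base} and \eqref{rounds}, $c_n\le N_n/3$ for $n=2,3,5$. Lemma~\ref{odd} extends this to all $n\equiv3,5\pmod6$. Starting from $c_{4,2}\le3$, Lemma~\ref{carry} gives
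\begin{equation}\label{hyper}
\begin{aligned}
c_{n,n/2}&\le (N_n-1)/3&&\text{for }n\equiv4\pmod6,\\
c\big(Y_{(n+3)/2}\big)&\le (N_n-1)/3&&\text{for }n\equiv1\pmod6,\ n\ge7 .
\end{aligned}
\end{equation}
The first line and \eqref{simple} settle $n\equiv4\pmod6$, and then \eqref{rounds} settles $n\equiv1\pmod6$. For $n\equiv0,2\pmod6$, $n\ge6$, use \eqref{even}.

(ii) The set $X_{2h,h}$ has dimension at least $N_{2h}-1$, because it contains all $L_\Lambda$ whose off-diagonal $h\times h$ block is singular. By \eqref{simple} and \eqref{rounds} we have $c_{6,3}\le7$. Since $20>N_5+1$, this proves the claim for $(n,m)=(6,7)$.

The set $Y_h$ also has codimension at most one. To see this, take a basis $f_1,f_2,f_3$ of alternating forms on $\R^3$ and apply (F2) to $f_1,f_2,tf_3$. The frames can be chosen continuously for $t$ near zero. A generic $L\in\LL_{2h-3}$ has $\dim L_{\{1,\dots,h\}}=3$, and by (F1) we can arrange that this subspace is spanned by the frame with $t=0$. Near such an $L$ the subspace $L_{\{1,\dots,h\}}$ varies continuously. By (F1) the determinant of $\omega_1,\omega_2,\omega_3$ on it takes both signs in every neighbourhood of $L$, so its zero set has codimension at most one. At a zero the three forms annihilate a common nonzero bivector. In three dimensions every bivector is decomposable, so the zeros belong to $Y_h$.

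It follows that for $n\ne6$ there is a sequence $\sigma$ of length $m_0=\lfloor N_n/3\rfloor$ with $\dim\RR_\sigma\ge3m_0$. Indeed, use \eqref{hyper} if $n\equiv1\pmod3$, Lemma~\ref{open} if $n\equiv0,2\pmod6$ and $n\ge8$, and part (i) otherwise.

We now argue by induction on $n$. Suppose first that $3m>N_{n-1}+3$ or $n=2$; for $n=6$ the only such case is $m=7$, which has been dealt with. Deleting the last pair of a sequence lowers $\dim\RR_\sigma$ by at most three. So the first $m$ pairs of the above sequence give a set of dimension at least $3m$. This exceeds the dimension $N_{n-1}+1$ of the set of decomposable couplings, and the claim follows.

Suppose next that $n\ge3$ and $3m\le N_{n-1}+3$. For $(n,m)=(7,8)$ the preceding argument still applies, since $24>N_6+1$. In all other cases the induction hypothesis gives a sequence $\sigma'$ of length $m-1$ on $n-1$ sites, with a $3(m-1)$-dimensional set of indecomposable $L'\in\RR_{\sigma'}$. Let $\sigma$ be $\sigma'$ followed by $\{n-1,n\}$. For each $x\in V_{\{n-1,n\}}$ with both components nonzero, Lemma~\ref{moves}(a) provides a rung map $E$ with $Ex_n=x$. The coupling $L=E(L'\oplus\R x_n)$ belongs to $\RR_\sigma$, and $L_{\{n-1,n\}}=\R x$ because $L'_{\{n-1\}}=0$. A decomposition of $L$ therefore cannot separate $n-1$ from $n$, and any other would decompose $L'$. So $L$ is indecomposable. The line $\R x$ can be recovered from $L$ and has three parameters. These couplings thus form a set of dimension at least $3m$.
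\end{proof}

\section{Norm-resolvent convergence}

We now connect the sets $W(G)$ with the operators. To cover the magnetic case at the same time, we define $W^\C(G)\subset\LL_n^\C$ in the same way as $W(G)$, with Hermitian matrices $M$.

Let $M$ be associated with $G$ and have nonzero entries on all edges. Orient the edges, and for an edge $e=uv$ write $M_{uv}=-\mu_e\e^{\ii\theta_e}$ with $\mu_e,\theta_e$ real, taking $\theta_e=0$ if $M$ is real. The realization $H^M(d)$ is arranged as follows.
\begin{itemize}
\item Each finite edge $e$ has length $2d$, and at its midpoint there is a $\delta$ interaction of strength
$$
w_e(d)=-\frac2d+\frac1{\mu_ed^2}.
$$
\item The edge $e=uv$ carries a constant vector potential. It is chosen so that, when it is gauged away, vertex values $\varphi_u,\varphi_v$ become the end values $\varphi_u,\e^{\ii\theta_e}\varphi_v$. It is zero if $\theta_e=0$.
\item At each vertex $v$ of $G$ there is a $\delta$ coupling of strength
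$$
\alpha_v(d)=M_{vv}-\sum_{e\in\EE,\ e\ni v}\Big(\frac1d-\mu_e\Big).
$$
\end{itemize}

\begin{proposition}\label{analytic}
\textup{(i)} For $L=L_{\Lambda(M)}$ and $z\in\C\setminus\R$ we have
$$
\big\|(H^M(d)-z)^{-1}-(H_L-z)^{-1}\oplus0\big\|=\OO(\sqrt d)\qquad\text{as }d\to0_+ .
$$
Consequently, every coupling in $W(G)$ is approximated by realizations of $G$, and every coupling in $W^\C(G)$ by magnetic realizations of $G$.

\textup{(ii)} If realizations $H_k$ of junctions $G_k$ approximate $L$, then $L$ is a limit of couplings $L_k\in W(G_k)$. The same holds for magnetic realizations and $W^\C(G_k)$.
\end{proposition}

\begin{proof}
(i) Let $H^D$ be obtained from $H^M(d)$ by imposing Dirichlet conditions at all vertices of $G$. On a finite edge, after the gauge transformation, the eigenvalues $k^2$ with odd eigenfunctions satisfy $k\ge\pi/d$. Those with even eigenfunctions satisfy
$$
kd\cot kd=-\frac{w_ed}2=1-\frac1{2\mu_ed}.
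$$
The left-hand side is bounded for complex $k$ with $|kd|\le1$. Hence for small $d$ there is no eigenvalue in $[-d^{-2},d^{-2}]$, and the part of $(H^D-z)^{-1}$ acting on the finite edges has norm $\OO(d^2)$.

For a vector $\varphi$ of vertex values let $\gamma_\EE(z)\varphi$ be the solution at energy $z$ on the finite edges which takes these values. For $z=0$ it is, up to the gauge, linear on each half of an edge, with the midpoint value $\mu_ed\,(\varphi_u+\e^{\ii\theta_e}\varphi_v)$. Thus $\|\gamma_\EE(0)\|=\OO(\sqrt d)$. The same bound holds for
$$
\gamma_\EE(z)=\gamma_\EE(0)+z(H^D-z)^{-1}\gamma_\EE(0).
$$
Let $(M_d(z)\varphi)_v$ be $\alpha_v\varphi_v$ minus the sum of the outgoing covariant derivatives of $\gamma_\EE(z)\varphi$ at $v$. The edge $e=uv$ contributes
$$
\frac{|\varphi_u|^2+|\varphi_v|^2}d-\mu_e\,\big|\varphi_u+\e^{\ii\theta_e}\varphi_v\big|^2
$$
to the quadratic form of $M_d(0)$. By the choice of $\alpha_v$ we get $M_d(0)=M$. Green's formula then yields
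$$
M_d(z)=M-z\,\gamma_\EE(0)^*\gamma_\EE(z)=M+\OO(d).
$$

Write $z=-\kappa^2$ with $\Re\kappa>0$. Let $\gamma(z)\varphi$ be the extension of $\gamma_\EE(z)\varphi$ by $\varphi_j\e^{-\kappa x}$ on the $j$-th halfline, and let $P$ be the projection onto the terminal coordinates. By Green's formula, $(H^D-z)^{-1}f+\gamma(z)\varphi$ satisfies the $\delta$ conditions at the vertices if and only if $(M_d(z)+\kappa P)\varphi=\gamma(\bar z)^*f$. The matrix $M+\kappa P$ is invertible, because $M_{\II\II}$ and its Schur complement $\Lambda(M)+\kappa$ are. So for small $d$
$$
(H^M(d)-z)^{-1}=(H^D-z)^{-1}+\gamma(z)\big[(M+\kappa P)^{-1}+\OO(d)\big]\gamma(\bar z)^* .
$$
The terminal block of $(M+\kappa P)^{-1}$ is $(\Lambda(M)+\kappa)^{-1}$. By \eqref{krein}, the compression of the right-hand side to the halflines is $(H_L-z)^{-1}+\OO(d)$. All its other blocks are $\OO(\sqrt d)$. This proves the estimate.

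The couplings just treated are dense in $W(G)$, respectively in $W^\C(G)$, and $H_L$ depends continuously on $L$ in the norm-resolvent sense. A diagonal sequence gives the remaining assertion.

(ii) Choose $z=-\kappa^2<0$ outside the spectra of $H_L$ and of all $H_k$. Require also that $z$ is not a Dirichlet eigenvalue of any finite edge, nor an eigenvalue of the finite part of any $G_k$ with Dirichlet conditions at the terminals. Only countably many negative numbers are excluded. The convergence of the resolvents $R_k$ extends from a non-real $z_0$ to $z$, by the identity $R_k(z)=R_k(z_0)\big(I-(z-z_0)R_k(z_0)\big)^{-1}$.

Define the matrix $M_k$ for $H_k$ in the same way as $M_d(z)$ above. It is Hermitian, real in the absence of vector potentials, and it vanishes on distinct non-adjacent vertices. Its inner block is invertible by the choice of $z$. If $f$ is supported on the halflines, then $R_k(z)f$ satisfies $\Psi'(0)=\Lambda(M_k)\Psi(0)$. Hence the compression of $R_k(z)$ to the halflines is given by \eqref{krein} with $\lambda=(\Lambda(M_k)+\kappa)^{-1}$. These matrices converge to the matrix $\lambda$ of $L$, and therefore $L_{\Lambda(M_k)}\to L$.
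\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$ and $m\ge n-1$. The couplings which can be approximated in the norm-resolvent sense by non-magnetic realizations of junctions with at most $m$ links form the set $\cA(n,m)$, and
$$
\dim\cA(n,m)=\min\Big\{3m,\ \frac{n(n+1)}2\Big\},\qquad\text{except that}\quad\dim\cA(6,7)=20 .
$$
Let $m_n$ be the least $m$ for which $\cA(n,m)$ contains all time-reversal invariant couplings. Then
$$
m_n=\Big\lceil\frac{n(n+1)}6\Big\rceil\qquad\text{if $n$ is odd, $n=2$, or $n\equiv4\pmod 6$}.
$$
Furthermore $m_6=8$, and $\frac16n(n+1)\le m_n\le\frac16n(n+1)+1$ for the remaining $n$. In each case the stated upper bound is achieved by one ladder, the same for all couplings, which carries only $\delta$ couplings and $\delta$ interactions.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{analytic}, since $\cA(n,m)$ is closed. Proposition~\ref{upper} gives the upper bounds on the dimension, and hence the lower bounds on $m_n$. Proposition~\ref{lower}(i) and Lemma~\ref{ladder} give the universal ladders, and with them the dimension for $m>N_n/3$. Proposition~\ref{lower}(ii) and Lemma~\ref{ladder} give the dimension for $m\le N_n/3$.
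\end{proof}

For instance, $m_5=5$, $m_7=10$, $m_{10}=19$ and $m_{11}=22$, while the complete graphs have $10$, $21$, $45$ and $55$ links.

\section{Approximations with magnetic fields}

\subsection{Attainable couplings}

Vector potentials add at most one parameter for each link.

\begin{proposition}\label{magupper}
The couplings approximable by magnetic realizations of junctions with at most $m$ links form a set of dimension at most $4m$. In particular, at least $n^2/4$ links are needed to reach all self-adjoint couplings.
\end{proposition}

\begin{proof}
As in Proposition~\ref{upper}, it suffices to consider the finitely many junctions satisfying \eqref{count}. By Proposition~\ref{analytic} the set in question is the union of their sets $W^\C(G)$. The variable at an inner vertex can now be multiplied by any nonzero complex number. For generic $M$ we treat the inner vertices in the order of increasing distance from $\TT$. At each of them we make the diagonal entry equal to $\pm1$, and the entry on one edge leading closer to $\TT$ real. This leaves $n+2|\EE|-|\II|=(|\EE|+n)+m(G)\le4m$ real parameters.
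\end{proof}

\subsection{A concrete arrangement}

To approach this bound we have to produce a complex $2\times2$ block of $\Lambda$ with two links. This amounts to writing a real $2\times2\times2$ tensor as a sum of two tensors of rank one, which is possible on an open set but not on a dense one \cite{Kr89}. We therefore add the same large matrix to all the blocks, to move them into the good set. The added term has rank two, and it can be cancelled with $\OO(n)$ links.

Let $n=2h\ge4$. The junction consists of the following parts.
\begin{itemize}
\item For each $k\le h$ the terminals $2k-1$ and $2k$ are joined by an edge, and also by a path, the $k$-th \emph{spine}. The spine has two inner vertices for each $l\ne k$.
\item For $k<l$ the corresponding vertices of the $k$-th and $l$-th spines are matched by two \emph{cross edges}.
\item Two more inner vertices are joined to each other. The first is joined to all odd terminals, the second to all even terminals.
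\end{itemize}
The number of links is $2h+h(h-1)+(2h-1)=h^2+3h-1$. For $n=2h+1$ we join the last terminal to all the other terminals, which gives $h^2+5h-1$ links. Both numbers are less than $n^2/4+2n$.

\begin{theorem}
Every self-adjoint coupling is approximated in the norm-resolvent sense by magnetic realizations of this junction. Hence, for every $n\ge2$, the least number $m_n^\C$ of links which yields all couplings satisfies
$$
\frac{n^2}4\le m_n^\C\le\frac{n^2}4+2n .
$$
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{magupper}, and for $n\le3$ the upper bound follows from Theorem~\ref{cet}. By Proposition~\ref{analytic} it remains to show that $W^\C(G)$ contains $L_\Lambda$ for a dense set of Hermitian $\Lambda$. For odd $n$ the last row and column of $\Lambda$ can be copied into $M$, so we may assume $n=2h$. Split $\Lambda$ into $2\times2$ blocks $\Lambda_{kl}$, and put $\xi_k=(\varphi_{2k-1},\varphi_{2k})^T$.

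Let $a(t)=(1-t,t)^T$ and $\zeta=\e^{\ii\pi/4}$. Consider the map
\begin{equation}\label{two}
(b,s,t,b',s',t')\mapsto b\,a(s)a(t)^T+b'\,a(s')a(t')^T,\qquad b,b'\in\C,\quad s,t,s',t'\in\R .
\end{equation}
At the point $(\zeta,0,1,\bar\zeta,1,0)$ its value is the Hermitian matrix $Z=\left(\begin{smallmatrix}0&\zeta\\ \bar\zeta&0\end{smallmatrix}\right)$. The differential there is onto. Indeed, varying $b,b'$ gives all off-diagonal matrices, and modulo these the four real parameters give the real multiples of $\zeta$ and $\bar\zeta$ in each diagonal position. The image of \eqref{two} is thus a cone containing a neighbourhood of $Z$. Fix $\rho>0$ so large that all the blocks $\Lambda_{kl}+\rho Z$, $k<l$, have the form \eqref{two}.

Assign the two terms of this representation to the two cross edges between the spines $k$ and $l$. A term $b\,a(s)a(t)^T$ gives its edge $uv$ the coefficient $b_{uv}=b$, and gives the labels $t_u=s$ and $t_v=t$ to the endpoints $u$ on the $k$-th spine and $v$ on the $l$-th. Odd terminals get the label $0$ and even terminals the label $1$. Changing $\Lambda$ arbitrarily little, we may assume that the labels on each spine are distinct. They need not be monotone along the spine. Let $y,y'$ be the values at the two additional vertices, and put $(p,q)^T=\sum_k\xi_k$. For $r>0$ define $M_r$ by the Hermitian form
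\begin{align*}
&\sum_k\xi_k^*(\Lambda_{kk}+\rho Z)\xi_k+2\Re\!\!\sum_{\text{cross edges }uv}\!\!b_{uv}\bar\varphi_u\varphi_v+2\Re\Big(\bar yp+\bar y'q+\frac\zeta\rho\,\bar yy'\Big)\\
&\qquad+r\sum_k\bigg(\sum_{u\to v}\frac{|\varphi_v-\varphi_u|^2}{t_v-t_u}-|\varphi_{2k}-\varphi_{2k-1}|^2\bigg),
\end{align*}
where the innermost sum runs along the $k$-th spine from $2k-1$ to $2k$. Only adjacent vertices are coupled in this form.

On the $k$-th spine substitute $\varphi_v=a(t_v)^T\xi_k+\eta_v$, where $\eta=0$ at the terminals. This does not change the Schur complement. The increments of $\eta$ along a spine sum to zero, so the second line becomes
$$
r\sum_k\sum_{u\to v}\frac{|\eta_v-\eta_u|^2}{t_v-t_u}.
$$
This form in $\eta$ is nondegenerate. Indeed, for an element of its kernel the quotients $(\eta_v-\eta_u)/(t_v-t_u)$ are constant along each spine, and the constant is zero because the increments of the labels sum to one. Hence, for large $r$, eliminating $\eta$ amounts to setting $\eta=0$, up to an error $\OO(1/r)$. The form in $y,y'$ is also nondegenerate, and eliminating these variables gives $-2\rho\,\Re(\zeta\bar pq)=-\rho\sum_{k,l}\xi_k^*Z\xi_l$. As $r\to\infty$, the form of $\Lambda(M_r)$ therefore tends to
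$$
\sum_k\xi_k^*(\Lambda_{kk}+\rho Z)\xi_k+2\Re\sum_{k<l}\xi_k^*(\Lambda_{kl}+\rho Z)\xi_l-\rho\sum_{k,l}\xi_k^*Z\xi_l=\sum_{k,l}\xi_k^*\Lambda_{kl}\xi_l .
$$
Thus $L_\Lambda\in W^\C(G)$.
\end{proof}

\end{document}
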